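\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fix}{Fix}

\title{Isometries of Grassmann spaces via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geh\'er and \v Semrl \cite{GeS2} determined the surjective isometries of the
space $P_\infty(H)$ of projections of infinite rank and infinite corank on a real
or complex separable Hilbert space $H$. We give a short proof of their theorem.
A Mazur--Ulam argument shows that an isometry permutes, by conjugation, the
reflections of $P_\infty(H)$. The reflections associated with rank one
projections are exactly those whose fixed point set has two connected components.
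The isometry therefore acts on rank one projections, where Uhlhorn's version of
Wigner's theorem applies. No other structural theorem is needed.
\end{abstract}

\bigskip
\noindent AMS classification: Primary: 47B49, Secondary: 54E40.

\bigskip
\noindent Keywords: Grassmann space, gap metric, isometry, reflection, fixed point
set, Uhlhorn's theorem.

\section{Introduction and statement of the main result}

Throughout, $H$ is an infinite-dimensional separable Hilbert space over the real
or the complex field. We write $P(H)$ for the set of (orthogonal) projections on
$H$, $P_n(H)$ for those of rank $n$, and $P_\infty(H)$ for those of infinite rank
and infinite corank. These sets carry the gap metric $\|P-Q\|$, where $\|\cdot\|$
is the operator norm. In the real case the words ``unitary'' and ``unitary or
antiunitary'' are both to be read as ``orthogonal''.

Wigner's theorem on quantum mechanical symmetries describes the surjective
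isometries of $P_1(H)$. It was extended to $P_n(H)$ by Botelho, Jamison, and
Moln\'ar \cite{BJM} and by Geh\'er and \v Semrl \cite{GeS1}. The latter authors
then settled the case of $P_\infty(H)$ in \cite[Theorem 1.1]{GeS2}. The purpose of
this note is to give a simpler proof of that result.

\begin{theorem}[Geh\'er--\v Semrl]\label{main}
Let $H$ be a real or complex infinite-dimensional separable Hilbert space, and let
$\phi$ be an isometry of $P_\infty(H)$ onto itself. Then, for some unitary or
antiunitary operator $U$ on $H$, either
\[
\phi(P)=UPU^* \quad\text{for all } P\in P_\infty(H),
\]
or
\[
\phi(P)=U(I-P)U^* \quad\text{for all } P\in P_\infty(H).
\]
\end{theorem}

The proof in \cite{GeS2} characterizes the relation ``$P\perp Q$ or
$(I-P)\perp(I-Q)$'' by the uniqueness of certain geodesics, through a case analysis
based on Halmos' two projections theorem. It then separates the two alternatives
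and appeals to an infinite rank extension \cite{Sem} of Uhlhorn's theorem. Mori
\cite{Mor} generalized the complex case to von Neumann algebras, combining the same
geodesics with theorems of Hatori--Moln\'ar and Dye. Another route is suggested by
the recent work of Ren, Qian, and Wu \cite{RQW} on the Calkin algebra. Following
\cite{BJM}, they show that an isometry locally respects the reflections
\[
\sigma_P\colon X\mapsto(2P-I)X(2P-I).
\]
With the help of Mankiewicz's theorem they deduce that it is smooth and preserves
the canonical connection. They then identify its differential by the real form of
Kadison's isometry theorem and the structure theory of Jordan homomorphisms.

We start from the same local identity, but then argue in the group of isometries.
The map $\sigma_E$ acts on $P_\infty(H)$ for \emph{every} projection $E$, including
those of rank one. We show that conjugation by $\phi$ carries a rank one
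reflection to a reflection, and that rank one can be recognized by counting the
components of the fixed point set. This produces a bijection of $P_1(H)$, to which
the classical theorem of Uhlhorn applies. We need neither the two projections
theorem, nor an analysis of geodesics, nor differentiability, nor any result on
linear isometries. The real and the complex case are treated together. So are the
two forms of $\phi$, until the last lines of the proof, because
$\sigma_{I-E}=\sigma_E$.

Several ingredients are known, and are proved here only to keep the note
self-contained. Lemma \ref{local} is, up to the constant and the scalar field,
\cite[Lemma 2.8]{RQW}. Its proof, including the estimates in Lemma \ref{near},
follows \cite{BJM,RQW} and rests on the reflection proof of the Mazur--Ulam
theorem, see \cite{Vai,HHMM}. The symmetry exchanging two close projections is
classical \cite{Dav}. Repeated bisection, which we use in Proposition
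\ref{global}, also occurs in \cite{RQW}, and the chain of orthogonal projections
in Lemma \ref{conn} appears, with another proof, in \cite{GeS2}. Recovering the
points of a projective space from distinguished involutions is an old method for
finding the automorphisms of linear groups \cite{Mac,Die}. The contribution of
this note is to apply that method to the isometry group of $P_\infty(H)$, by means
of Lemma \ref{two}.

\section{Preliminary results}

The one theorem that we quote concerns rank one projections only, see \cite{Uhl},
and also \cite{Sem}, where both scalar fields are allowed.

\begin{theorem}[U.~Uhlhorn]\label{uhl}
Let $\psi\colon P_1(H)\to P_1(H)$ be a bijection such that
$EF=0\iff\psi(E)\psi(F)=0$ for all $E,F\in P_1(H)$. Then there is a unitary or
antiunitary operator $U$ on $H$ with $\psi(E)=UEU^*$ for all $E\in P_1(H)$.
\end{theorem}

Let $G$ be the group of surjective isometries of $P_\infty(H)$, and let $\Fix g$
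be the set of fixed points of $g\in G$. For $E\in P(H)$ the operator $J_E=2E-I$ is
a self-adjoint unitary, and we define the \emph{reflection} $\sigma_E\in G$ by
\[
\sigma_E(X)=J_EXJ_E,\qquad X\in P_\infty(H).
\]
Then $\sigma_E^2$ is the identity, $\sigma_{I-E}=\sigma_E$, and
\[
\Fix\sigma_E=\{X\in P_\infty(H): XE=EX\}.
\]
If $P,Q\in P(H)$ commute, then $(P-Q)^2$ is a projection and
$J_PJ_Q=I-2(P-Q)^2$. Hence commuting projections at distance less than $1$ are
equal, and
\begin{equation}\label{product}
\sigma_P\sigma_Q=\sigma_{(P-Q)^2}\qquad\text{whenever } PQ=QP.
\end{equation}

\begin{lemma}\label{conn}
The space $P_\infty(H)$ is connected.
\end{lemma}

\begin{proof}
Let $P,Q\in P_\infty(H)$. If $P\perp Q$, take orthonormal bases $(e_n)$ of
$\Image P$ and $(f_n)$ of $\Image Q$. The projections onto the closed spans of
$\{(\cos t)e_n+(\sin t)f_n : n\ge1\}$, $0\le t\le\pi/2$, form a norm continuous
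path from $P$ to $Q$ in $P_\infty(H)$.

In general, since both kernels are infinite-dimensional, we can choose inductively
an orthonormal sequence $x_1,y_1,x_2,y_2,\ldots$ with $x_n\in\Ker P$ and
$y_n\in\Ker Q$. The projections $P'$ and $Q'$ onto the closed spans of $(x_n)$ and
$(y_n)$ belong to $P_\infty(H)$, and $P\perp P'$, $P'\perp Q'$, $Q'\perp Q$.
\end{proof}

\begin{lemma}\label{near}
Let $P,Q\in P_\infty(H)$ and $r=\|P-Q\|\le\frac14$. Then
\begin{itemize}
\item[\rm(a)] $\|\sigma_P(Q)-Q\|\ge\frac32 r$;
\item[\rm(b)] there is $R\in P_\infty(H)$ with $\sigma_R(P)=Q$ and
$\|R-P\|\le\frac58 r$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $D=P-Q$ and $A=P+Q-I=J_P-D$. Multiplying out gives
\[
DA=PQ-QP,\qquad A^2=I-D^2,\qquad AP=QA,\qquad AQ=PA.
\]
The first identity yields (a):
\[
\|\sigma_P(Q)-Q\|=\|J_PQ-QJ_P\|=2\|DJ_P-D^2\|\ge2(r-r^2)\ge\tfrac32r.
\]
By the second, $A$ is invertible. So $A|A|^{-1}$ is a self-adjoint unitary, that
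is, it equals $J_R$ for a projection $R$. By the last two identities $P$ commutes
with $A^2$, hence with $|A|$, and therefore $J_RP=QJ_R$. Since
$J_R-A=J_R(I-|A|)$ and $0\le I-|A|\le I-A^2=D^2$, we have
\[
2\|R-P\|\le\|J_R-A\|+\|A-J_P\|\le r^2+r\le\tfrac54r.
\]
In particular $\|R-P\|<1$, so $R$ is injective on $\Image P$ and $I-R$ is
injective on $\Ker P$. Thus $R\in P_\infty(H)$.
\end{proof}

\begin{lemma}\label{local}
Let $\phi\in G$, and let $P,Q\in P_\infty(H)$ satisfy $\|P-Q\|\le\frac18$. Then
\[
\phi(\sigma_P(Q))=\sigma_{\phi(P)}(\phi(Q)).
\]
\end{lemma}

\begin{proof}
Put $Q'=\sigma_P(Q)$ and $r=\|P-Q\|=\|P-Q'\|$. Let $\Gamma$ be the group of all
$g\in G$ that map the set $\{Q,Q'\}$ onto itself. It contains $\sigma_P$. We claim
that every element of $\Gamma$ fixes $P$. For $g\in\Gamma$ we have
\[
\|g(P)-P\|\le\|g(P)-g(Q)\|+\|g(Q)-P\|=2r,
\]
so $\lambda=\sup_{g\in\Gamma}\|g(P)-P\|\le\frac14$. Since
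$g^{-1}\sigma_Pg\in\Gamma$, Lemma \ref{near}(a) gives
\[
\lambda\ge\|g^{-1}\sigma_Pg(P)-P\|=\|\sigma_P(g(P))-g(P)\|\ge\tfrac32\|g(P)-P\|.
\]
Taking the supremum we get $\lambda\ge\frac32\lambda$. Thus $\lambda=0$, as
claimed.

As $\|\phi(Q)-\phi(Q')\|\le2r\le\frac14$, Lemma \ref{near}(b) provides
$R\in P_\infty(H)$ such that $\sigma_R$ interchanges $\phi(Q)$ and $\phi(Q')$, and
$\|R-\phi(Q)\|\le\frac54r$. Then $\phi^{-1}\sigma_R\phi$ belongs to $\Gamma$ and
so fixes $P$, which means that $R$ commutes with $\phi(P)$. But
$\|R-\phi(P)\|\le\frac54r+r<1$. Hence $R=\phi(P)$.
\end{proof}

The restriction on the distance can be removed.

\begin{proposition}\label{global}
For all $\phi\in G$ and $P\in P_\infty(H)$ we have
$\phi\sigma_P\phi^{-1}=\sigma_{\phi(P)}$.
\end{proposition}

\begin{proof}
We must show that $g=\sigma_P\phi^{-1}\sigma_{\phi(P)}\phi\in G$ is the identity.
Let $\Omega$ be the interior of $\Fix g$ in $P_\infty(H)$. By Lemma \ref{local},
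$P\in\Omega$.

Let $X\in\Omega$ and $Y_0\in P_\infty(H)$ with $\|Y_0-X\|<\frac18$. By Lemma
\ref{near}(b) there are $Y_1,Y_2,\ldots\in P_\infty(H)$ such that
\[
\sigma_{Y_{n+1}}(X)=Y_n\quad\text{and}\quad
\|Y_{n+1}-X\|\le\tfrac58\|Y_n-X\|,\qquad n\ge0.
\]
Since $Y_n\to X$, the map $g$ fixes $Y_n$ for large $n$. If it fixes $Y_{n+1}$,
then Lemma \ref{local}, applied to $g$, shows that
\[
g(Y_n)=\sigma_{g(Y_{n+1})}(g(X))=\sigma_{Y_{n+1}}(X)=Y_n.
\]
By downward induction, $g(Y_0)=Y_0$. Thus $\Omega$ contains the open ball of
radius $\frac18$ about each of its points. It is therefore closed as well as open,
and $\Omega=P_\infty(H)$ by Lemma \ref{conn}.
\end{proof}

The last lemma tells us how to detect rank one projections from within
$P_\infty(H)$.

\begin{lemma}\label{two}
Let $E\in P(H)$. The set $\Fix\sigma_E$ has exactly two connected components if
and only if $E$ or $I-E$ has rank one. Moreover, the map $E\mapsto\sigma_E$ is
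injective on $P_1(H)$.
\end{lemma}

\begin{proof}
Replacing $E$ by $I-E$ if necessary, we may assume that $K=\Ker E$ is
infinite-dimensional. The set $\Fix\sigma_E$ consists of the elements of
$P_\infty(H)$ of the form $X\oplus Y$ with respect to $H=\Image E\oplus K$. If
$E=0$, it is connected by Lemma \ref{conn}.

If $E$ has rank at least two, consider the continuous map
\[
\Fix\sigma_E\to\{0,1\}^2,\qquad X\oplus Y\mapsto(\|X\|,\|I-X\|).
\]
Fixing $Y\in P_\infty(K)$ and letting $X$ be zero, the identity, or of rank one,
we obtain three different values. So there are at least three components.

If $E$ has rank one, then $\Fix\sigma_E$ is the union of
\[
\{0\oplus Y: Y\in P_\infty(K)\}\quad\text{and}\quad
\{1\oplus Y: Y\in P_\infty(K)\}.
\]
These sets are connected by Lemma \ref{conn} and lie at distance $1$ from each
other, so they are the two components. The images of the members of the first set
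intersect in $\{0\}$, and those of the second in $\Image E$. Hence $\sigma_E$
determines $E$ among the rank one projections.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E\in P_1(H)$. Choose $P\in P_\infty(H)$ orthogonal to $E$, and put
$Q=P+E\in P_\infty(H)$. By Proposition \ref{global},
$\sigma_{\phi(P)}(\phi(Q))=\phi(\sigma_P(Q))=\phi(Q)$, so $\phi(P)$ and $\phi(Q)$
commute. The same proposition and (\ref{product}) now give
\[
\phi\sigma_E\phi^{-1}=\phi\sigma_P\sigma_Q\phi^{-1}
=\sigma_{\phi(P)}\sigma_{\phi(Q)}=\sigma_{E'}
\]
for some $E'\in P(H)$. Consequently $\phi$ maps $\Fix\sigma_E$ homeomorphically
onto $\Fix\sigma_{E'}$. By Lemma \ref{two}, $E'$ or $I-E'$ has rank one, and there
is a unique $\psi(E)\in P_1(H)$ such that
\begin{equation}\label{psi}
\phi\sigma_E\phi^{-1}=\sigma_{\psi(E)}.
\end{equation}
The map $\psi\colon P_1(H)\to P_1(H)$ is bijective, because the same construction
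applied to $\phi^{-1}$ yields its inverse.

Two distinct projections $E,F\in P_1(H)$ are orthogonal exactly when they commute,
that is, when $J_EFJ_E=F$. Since $\sigma_{J_EFJ_E}=\sigma_E\sigma_F\sigma_E$, the
injectivity in Lemma \ref{two} makes this equivalent to
$\sigma_E\sigma_F\sigma_E=\sigma_F$. It follows from (\ref{psi}) that $\psi$
preserves orthogonality in both directions. By Theorem \ref{uhl} there is a
unitary or antiunitary operator $U$ with $\psi(E)=UEU^*$ for all $E\in P_1(H)$.

Now take any $P\in P_\infty(H)$ and put $P'=U^*\phi(P)U$. By (\ref{psi}), $P$
commutes with $E\in P_1(H)$ if and only if $\phi(P)$ commutes with $UEU^*$, that
is, if and only if $P'$ commutes with $E$. Thus $P$ and $P'$ have the same
eigenvectors:
\[
\Image P\cup\Ker P=\Image P'\cup\Ker P'.
\]
A subspace contained in the union of two subspaces lies in one of them. So each of
$\Image P$ and $\Ker P$ lies in $\Image P'$ or in $\Ker P'$, and they do not lie
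in the same one, since together they span $H$. Hence $P'=P$ or $P'=I-P$.

The continuous function $P\mapsto\|U^*\phi(P)U-P\|$ equals $0$ in the first case
and $1$ in the second. By Lemma \ref{conn} it is constant, so the same case occurs
for every $P\in P_\infty(H)$.
\end{proof}

\end{document}
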